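\documentclass[pra,aps,twocolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}
\title{Vortex macroscopic superpositions in a static double well in a time independent of the atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collective tunneling of $N$ bosons in a three-dimensional double well can produce a vortex macroscopic superposition (VMS), but the time required grows faster than exponentially with $N$. We prove that the same time-independent eight-mode Hamiltonian, acting on the same initial state, produces a VMS in a time of order $1/U$, where $U$ is the on-site interaction, provided that $N^{3/2}U$ is small compared with the single-particle frequencies. In a fixed trap this time is $N^{3/2}$ times an arbitrarily slowly growing factor. The mechanism is a fractional revival, and for axisymmetric vortices it needs no fine tuning of the interactions. As $N\to\infty$ the two branches have equal weight, interfere with full contrast, and contain only $O(1)$ atoms in the wrong well. For a vortex facing an antivortex, the limiting fidelity with the ideal VMS exceeds $0.86$. With a static tilt, the ideal VMS is reached to any accuracy in a time $O(N/U)$, for every even $N$, for any repulsive interactions, and for transverse vortices as well.
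\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms can be transferred coherently to excited orbitals of a lattice site or a trap~\cite{orbitals}. This makes it possible to consider superpositions whose branches differ in how the atoms move and not in how many occupy each site. Garcia-March and Carr proposed such a state for a three-dimensional double well (DW)~\cite{GMC}. Half of $N$ bosons start in the ground mode of one well, and the rest form a vortex in the other. The two clouds exchange places by collective tunneling, and halfway through the exchange the gas is in a \emph{vortex macroscopic superposition} (VMS). The difficulty is time. With tunneling $J$ and interaction $U$, the axisymmetric splitting of Ref.~\cite{GMC} scales as $U(J/U)^N/N!$, which limits the scheme to a few atoms.

Later work shortened the preparation of NOON states by time-dependent control, using modulations, ramps, or counterdiabatic fields~\cite{driven}. Dengis \textit{et al.} recently applied counterdiabatic and chaos-assisted driving to vortex NOON states in a single trap~\cite{Dengis}. For qubits with programmable all-to-all couplings, the optimal time $O(\log N/N)$ has been attained~\cite{fastGHZ}, with controls that a DW does not provide. An integrable four-well dipolar model yields NOON states when its free evolution is supplemented by a measurement or by field pulses~\cite{Grun}. To our knowledge, no method was known that produces the VMS of Ref.~\cite{GMC} in polynomial time without driving.

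In this Article we give one. We lower the barrier from the Fock regime to the Rabi regime and wait for a fractional revival. That a spectrum quadratic in an integer quantum number generates cat states is due to Yurke and Stoler~\cite{YS}, and the idea is familiar for collective spins~\cite{OAT} and Josephson junctions~\cite{BJJ}. The closest precedent for our mechanism is the work of Comparin, Mezzacapo, and Roscilde~\cite{Comparin}. They found numerically that dipolar spin lattices form cat-like states through a rotor spectrum, and described this by an approximate decoupling of the rotor from the spin waves; see also Ref.~\cite{Rey}. We show that the exchange of two orbital clouds is governed by a rotor coupled to one oscillator. We control this coupling, and all transitions between orbitals, rigorously up to the revival time. The coupling changes the state of only $O(1)$ atoms, so the macroscopic coherence survives as $N\to\infty$.

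Section~\ref{sec:H} defines the model. Section~\ref{sec:dyn} states the results for axisymmetric and transverse vortices and compares them with collective tunneling. Section~\ref{sec:conc} concludes, and the Appendices contain the proofs.

\section{Hamiltonian}
\label{sec:H}

We use the eight-mode model of Refs.~\cite{GMC,GMDC} and set $\hbar=1$. Each well $j=1,2$ has four orbitals $\mu=\ell m\in\{00,10,11,1{-1}\}$, with angular momentum $m_\mu$ about the DW axis. The Hamiltonian is $H=H_0+V$, with
\begin{align}
H_0&=\sum_\mu\big[E_\mu(n_{1\mu}+n_{2\mu})-J_\mu(b^\dagger_{1\mu}b_{2\mu}+\hc)\big],\\
V&=\sum_j\sum_{\mu\nu\mu'\nu'}V_{\mu\nu\mu'\nu'}\,b^\dagger_{j\mu}b^\dagger_{j\nu}b_{j\mu'}b_{j\nu'} .
\end{align}
The coefficients of $V$ are real, conserve $L_z=\sum_{j\mu}m_\mu n_{j\mu}$, and are fixed multiples of a scale $U>0$. This form includes the interlevel and intralevel transitions of Ref.~\cite{GMC}. We allow $E_{10}\neq E_{1\pm1}$. The operator $\Pi$ that exchanges the well labels commutes with $H$.

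Choose two orbitals $A$ and $B$. The terms of $V$ that involve only these orbitals and conserve their populations are
\begin{equation}
\label{eq:VAB}
\sum_j\Big[\sum_{X=A,B}U_X\,n_{jX}(n_{jX}-1)+W\,n_{jA}n_{jB}\Big].
\end{equation}
For a contact interaction of strength $g$ and mode functions $\chi_\mu$, one has $U_X=\frac g2\int|\chi_X|^4$ and $W=2g\int|\chi_A|^2|\chi_B|^2$.

Let $N=2n$, and let $\Sec$ be the space of states with $n$ atoms in each of the orbitals $A$ and $B$. The initial state $\psi_0\in\Sec$ is the Fock state with $n_{1A}=n_{2B}=n$. The axisymmetric vortex of Ref.~\cite{GMC} is $(A,B)=(00,11)$, and the transverse vortex is $(00,10)$. The target is the \emph{ideal VMS}
\begin{equation}
\label{eq:ideal}
\Psi_\pm=(\psi_0\pm i\Pi\psi_0)/\sqrt2 .
\end{equation}
On $\Sec$, the operator $Q=n_{2A}+n_{1B}$ counts the atoms that are misplaced relative to $\psi_0$.

\section{Vortex superpositions from fractional revivals in the Rabi regime}
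\label{sec:dyn}

\subsection{Axisymmetric vortex}

Let $m_A\ne m_B$ and $J_A=J_B=J>0$. The equality of the tunneling energies is automatic in the two cases of interest. For $(00,11)$ it holds in any potential that separates into axial and transverse parts. For $(1{-1},11)$ it follows from time reversal. We exclude accidental resonances by the following condition.

\medskip\noindent
(R) \textit{Every number-conserving, normal-ordered monomial in the eigenmodes of $H_0$ that is at most five-body and commutes with $H_0$ and $L_z$ maps $\Sec$ into itself.}
\medskip

For $(00,11)$, it suffices that $E_{1m}-E_{00}>10\max_\mu|J_\mu|$ for all $m$. Indeed, at $L_z=n$ a state outside $\Sec$ has at least one additional excited atom, while moving five atoms changes the tunneling energy by at most $10\max_\mu|J_\mu|$. For $(1{-1},11)$, a process that leaves $\Sec$ has a frequency that depends on $E_{00}$ or $E_{10}$. Thus (R) holds whenever this pair of energies avoids finitely many lines.

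Define
\begin{equation}
\label{eq:abk}
\alpha=\frac W2-U_A,\quad \beta=\frac W2-U_B,\quad \kappa=\frac{\alpha\beta}{\alpha+\beta}.
\end{equation}

\begin{theorem}
\label{th:main}
Fix $H_0$ as above, satisfying (R). Assume $W>0$, $\alpha+\beta>0$, and $\alpha\beta\neq0$. Let $N\to\infty$ through even values, with $U=U(N)$ such that $N^{3/2}U\to0$. Then there are times
\begin{equation}
\label{eq:T}
T_N=[1+o(1)]\,\frac{\pi}{2|\kappa|},
\end{equation}
unit vectors $\phi_N\in\Sec$, and signs $\pm$, such that
\begin{gather}
\label{eq:cat}
\Big\|e^{-iHT_N}\psi_0-\frac{\phi_N\pm i\Pi\phi_N}{\sqrt2}\Big\|\to0,\\
\label{eq:tight}
\lim_{q\to\infty}\,\limsup_{N\to\infty}\,\big\|\mathbf 1_{Q>q}\,\phi_N\big\|=0 .
\end{gather}
If also $U_A=U_B$, put $\gamma=2\sqrt{\alpha/W}$ and $w=2\sqrt{2\gamma}/(2+\gamma)$. The times can then be chosen so that $F_N=|\langle\Psi_\pm|e^{-iHT_N}\psi_0\rangle|^2$ obeys
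\begin{equation}
\label{eq:F}
\liminf_{N\to\infty}\sqrt{F_N}\ge w-\frac{1-w}{[1+4\pi^2(4-\gamma^2)^2/\gamma^6]^{1/4}} .
\end{equation}
\end{theorem}

The proof is in Appendices~\ref{app:SW} and~\ref{app:main}. Equation~(\ref{eq:tight}) says that the number of misplaced atoms stays bounded in probability as $N$ grows. In each branch, the vortex is therefore in one well and the population imbalance is zero, up to $O(1)$ atoms. The hypotheses on the interactions are open conditions: $\alpha+\beta>0$ says that the two clouds are immiscible, and $\alpha\beta\ne0$ gives the rotor a finite moment of inertia.

The time~(\ref{eq:T}) can be read in two ways. In a fixed trap, the choice $U\propto N^{-3/2}/\ln N$ gives $T_N=O(N^{3/2}\ln N)$. Equivalently, if $U$ is fixed and $H_0$ is multiplied by a factor much larger than $N^{3/2}$, then $T_N$ tends to a constant.

The mechanism is as follows. Let $M$ be half the difference between the populations of the odd and even DW modes. On $\Sec$ it is an integer, and $\Pi=(-1)^{n+M}$. Fast tunneling makes $M$ a conserved quantity. The averaged interaction locks the Josephson oscillations of the two clouds in antiphase, which leaves a stiff oscillator for their relative motion and a rotor of energy $\kappa M^2$ for their joint motion. At $|\kappa|t=\pi/2$ the rotor acts as
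\begin{equation}
\label{eq:YS}
e^{\mp i\pi M^2/2}=e^{\mp i\pi/4}\,\frac{1\pm i(-1)^M}{\sqrt2},
\end{equation}
as one checks for even and odd $M$. The anharmonic corrections contribute phases of order one by that time, so they cannot be dropped. The proof shows that they deform the wave packets only on the scale of vacuum fluctuations.

The superposition is fully coherent. Imprint a phase $e^{i\theta L_{z,1}}$, where $L_{z,1}$ is the angular momentum in well~1 and $\theta=O(1/N)$, and then measure $\Pi$. By Eq.~(\ref{eq:tight}), the imprint multiplies $\phi_N$ by $e^{i\theta nm_A}$ and $\Pi\phi_N$ by $e^{i\theta nm_B}$, up to $o(1)$ errors. Also $\langle\phi_N|\Pi\phi_N\rangle\to0$. Hence
\begin{equation}
\langle\Pi\rangle=\mp\sin\big[\tfrac12N(m_B-m_A)\theta\big]+o(1).
\end{equation}
These are fringes of period $O(1/N)$ with unit contrast, as for the ideal VMS.

We give two examples.

\textit{Vortex and ground mode}, $(A,B)=(00,11)$. For exactly harmonic transverse confinement $\alpha=0$, and Theorem~\ref{th:main} does not apply. Any sufficiently weak quartic term removes this degeneracy. For the transverse potential $\rho^2/2+\lambda\rho^4$ in oscillator units, Appendix~\ref{app:anh} gives $\alpha=2\lambda U_{A}+O(\lambda^2)$ and $\beta=U_{A}/2+O(\lambda)$. The theorem then applies to the initial state of Ref.~\cite{GMC}.

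\textit{Vortex and antivortex}, $(A,B)=(1{-1},11)$. The two modes have the same density, so the contact interaction gives $U_A=U_B=W/4$ for any cylindrically symmetric well~\cite{factor}. Then $\gamma=1$, $w=2\sqrt2/3$, and
\begin{equation}
T_N\sim\frac{\pi}{U_A},\qquad \liminf_{N\to\infty}F_N>0.86 .
\end{equation}
The same numbers hold for $(00,11)$ in the limit of thin ring-shaped wells.

\subsection{Transverse vortex}

The orbital $10$ tunnels faster than the ground mode, and the two clouds no longer lock. A static tilt $\frac\eta2\sum_\mu(n_{1\mu}-n_{2\mu})$ added to $H_0$ supplies another coupling between them. The resulting scheme requires tuning, but it works for every pair of orbitals and every even $N$, including the harmonic interaction ratios excluded above. It also reaches the ideal VMS. Write $\Omega_\mu=(4J_\mu^2+\eta^2)^{1/2}$.

\begin{theorem}
\label{th:tilt}
Let $U_A,U_B,W>0$ and $\Lambda=2\pi/\min(U_A,U_B,W)$. Let $N$ be even, $0<\delta<1$, and $T_0>14\Lambda$. There are a time $T\in[T_0,T_0+3\Lambda]$ and positive $J_A,J_B,\eta$, all at most $CU^2N^{7/2}T/\delta^2$, with the following property. Here $C$ depends only on the ratios of the interaction coefficients.

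Suppose that every term of $V$ that changes the orbital populations changes $\sum_{j\mu}E_\mu n_{j\mu}$ by at least $3\max_\mu\Omega_\mu$ in modulus. Then, up to a global phase,
\begin{equation}
\Big\|e^{-iHT}\psi_0-\frac{\psi_0\pm i\psi_1}{\sqrt2}\Big\|\le\delta .
\end{equation}
The state $\psi_1\in\Sec$ is a product of two condensates, in which each atom has changed wells with probability at least $1-14\Lambda/T_0$. For $T_0=17N\Lambda/\delta^2$, the evolved state is within $2\delta$ of the ideal VMS, up to a global phase.
\end{theorem}

The proof, in Appendix~\ref{app:tilt}, is constructive. A time independent of $N$ thus suffices if a small fixed fraction of misplaced atoms is tolerated in one branch. A time linear in $N$ suffices for fidelity arbitrarily close to one.

\subsection{Comparison with collective tunneling}

For the axisymmetric vortex, both theorems replace a time that grows faster than exponentially by a polynomial one. This remains so when time is measured in units of the inverse single-particle frequencies.

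For the transverse vortex, Ref.~\cite{GMC} reports a faster channel, due to interlevel transitions, whose splitting stays finite as the tunneling goes to zero. Such a channel cannot exist in this model. If all $J_\mu$ vanish, $H$ is a sum of two single-well Hamiltonians, and $\psi_0$ remains a product across the wells. The state $\Psi_\pm$ has two equal Schmidt coefficients, so its overlap with a product state is at most $1/\sqrt2$. The tunneling term has norm at most $N\max_\mu|J_\mu|$, and Duhamel's formula gives
\begin{equation}
|\langle\Psi_\pm|e^{-iHt}\psi_0\rangle|\le\frac1{\sqrt2}+tN\max_\mu|J_\mu| .
\end{equation}
The time needed for any fidelity above $1/2$ therefore diverges as the tunneling vanishes. Theorem~\ref{th:tilt} provides a transverse VMS without that channel.

\subsection{Experimental feasibility}

The scheme of Theorem~\ref{th:main} asks only that $\psi_0$ be released into a symmetric DW with weak interactions. The branches keep oscillating between the wells, so the state must be read out or frozen at $T_N$, to within a time small compared with $1/(J\sqrt N)$.

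To indicate the scales, take $J=2\pi\times100$~Hz and $N=20$. The edge of the regime, $U_A=J/N^{3/2}$, corresponds to $\pi/U_A\approx0.45$~s. This is not a prediction of the fidelity, since Theorem~\ref{th:main} is asymptotic and gives no error bar at a given $N$. We have assumed fixed atom numbers and unitary evolution. Atom loss can reveal the branch, as it does for other cat states.

\section{Conclusions}
\label{sec:conc}

A static double well turns two separated orbital clouds into a vortex macroscopic superposition in a time set by the two-body interaction alone. For axisymmetric vortices this holds on an open set of interaction parameters, with $O(1)$ misplaced atoms and full interference contrast. A static tilt extends the result to transverse vortices and to arbitrary accuracy. We have not shown that these times are optimal among static schemes. It remains open how much of the superposition survives when $NU\ll J\lesssim N^{3/2}U$.

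\appendix

\section{Elimination of off-resonant processes}
\label{app:SW}

In this Appendix and the next we assume the hypotheses of Theorem~\ref{th:main} and put $\epsilon=N^{3/2}U$. Constants are independent of $N$. We use two standard facts about number-conserving polynomials with fixed coefficients. A $k$-body operator has norm $O(N^k)$ on the $N$-particle space. The commutator of a $k$-body and an $l$-body operator is at most $(k+l-1)$-body. The first lemma is a Schrieffer--Wolff expansion~\cite{SW}.

\begin{lemma}
\label{lem:SW}
There are operators $G=\sum_{r=1}^4U^rG_r$ and $H'=H_0+\sum_{r=1}^4U^rZ_r$ such that
\begin{equation}
\label{eq:SW}
\|e^{-iHt}-e^{-G}e^{-iH't}e^{G}\|\le C\epsilon^4\,U|t| .
\end{equation}
The polynomials $G_r$ and $Z_r$ are real, independent of $N$, at most $(r+1)$-body, and commute with $L_z$ and $\Pi$. The $G_r$ are anti-Hermitian. The $Z_r$ are Hermitian and commute with $H_0$, and $UZ_1$ is the time average of $V$ under $H_0$.
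\end{lemma}

\textit{Proof.} The coefficient of $U^r$ in $e^GHe^{-G}$ is $[G_r,H_0]+Y_r$. Here $Y_r$ is a sum of nested commutators of $G_1,\dots,G_{r-1}$ with $H_0$ or $V/U$, and $Y_1=V/U$. By induction, $Y_r$ is real, Hermitian, at most $(r+1)$-body, and has the stated symmetries. Write it as a sum of normal-ordered monomials $O$ in the eigenmodes of $H_0$, with $[H_0,O]=\omega_OO$. Set
\begin{equation}
Z_r=\sum_{\omega_O=0}O,\qquad G_r=\sum_{\omega_O\neq0}O/\omega_O .
\end{equation}
Then $[G_r,H_0]+Y_r=Z_r$.

By Taylor's formula with integral remainder, $e^GHe^{-G}-H'$ is a finite sum of terms of order $U^r$ with $r\ge5$. Each is at most $(r+1)$-body, or is a weighted average of unitary conjugates of such an operator. Since $NU\to0$, the sum has norm $O(U^5N^6)=O(U\epsilon^4)$. Duhamel's formula gives Eq.~(\ref{eq:SW}). $\square$

By (R), $H'$ leaves $\Sec$ invariant. The norm of $G$ need not be small, but its action on the states we need is.

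\begin{lemma}
\label{lem:dress}
If $\phi\in\Sec$ has norm at most one and is supported on $Q\le q$, then $\|G\phi\|=\|G\Pi\phi\|\le C_q\epsilon$.
\end{lemma}

\textit{Proof.} Write $G_r$ in normal order in the localized modes. Since $m_A\neq m_B$, a monomial that contains only the modes $1A$ and $2B$ and conserves $N$ and $L_z$ is diagonal, hence Hermitian. Such monomials do not occur in the real anti-Hermitian polynomial $G_r$. Every other monomial contains an operator of a mode that holds at most $q$ atoms in $\phi$. It therefore maps $\phi$ to a vector of norm at most $C_qN^{r+1/2}$. Summing over $r$ gives $C_qUN^{3/2}$. Finally, $G$ commutes with $\Pi$. $\square$

\section{Proof of Theorem~\ref{th:main}}
\label{app:main}

In this Appendix $U_A$, $U_B$, $W$, $\alpha$, $\beta$, and $\kappa$ are measured in units of $U$.

\subsection*{Two-spin form}

For $X=A,B$ let $e_X=(b_{1X}+b_{2X})/\sqrt2$, and let
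\begin{equation}
o_A=\frac{b_{1A}-b_{2A}}{\sqrt2},\qquad o_B=\frac{b_{2B}-b_{1B}}{\sqrt2}.
\end{equation}
Define spins of length $s=n/2$ by $X_+=o_X^\dagger e_X$ and $X_3=(o_X^\dagger o_X-e_X^\dagger e_X)/2$. Denote the eigenvalues of $A_3$ and $B_3$ by $u$ and $v$. On $\Sec$ we have $M=A_3+B_3$ and
\begin{gather}
H_0=2JM+\mathrm{const},\qquad \Pi=(-1)^{n+M},\\
Q=2s-A_1-B_1,\\
\psi_0(u,v)=2^{-n}\binom{n}{s+u}^{1/2}\binom{n}{s+v}^{1/2}.
\end{gather}
In particular, $H'$ commutes with $M$ on $\Sec$. Up to a constant, Eq.~(\ref{eq:VAB}) equals $U(2U_AA_1^2+2U_BB_1^2-2WA_1B_1)$. Averaging over rotations generated by $M$ gives
\begin{equation}
\label{eq:Z1}
Z_1=-U_AA_3^2-U_BB_3^2-\frac W2(A_+B_-+\hc)+\mathrm{const}.
\end{equation}

\subsection*{Continuum form}

We use a continuous-variable expansion~\cite{CV}, with control of the remainder. Put $\sigma=s+\frac12$ and $h=\sigma^{-1/2}$, and define
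\begin{equation}
\xi=hu,\quad\zeta=hv,\quad x=\xi+\zeta=hM,\quad y=\frac{\xi-\zeta}2 .
\end{equation}
Let $p=-i\partial_y$ at fixed $x$. For a Schwartz function $\Phi(\xi,\zeta)$, define $I\Phi\in\Sec$ by $(I\Phi)(u,v)=h\Phi(hu,hv)$. Inner products of such vectors are Riemann sums and converge to those of $L^2(\mathbb R^2)$. This convergence, and the estimates below, are uniform on bounded subsets of Schwartz space. By the local central limit theorem, $\|\psi_0-I\Phi_0\|\to0$, where
\begin{equation}
\Phi_0=\pi^{-1/2}e^{-(\xi^2+\zeta^2)/2}=\pi^{-1/2}e^{-x^2/4-y^2}.
\end{equation}

We write $\Op$ for Weyl ordering. Thus $\Op[f(y)e^{-ilhp}]$ maps $\Phi(y)$ to $f(y-lh/2)\Phi(y-lh)$.

\begin{lemma}
\label{lem:cont}
There are constants $\mathcal E_N$ such that
\begin{multline}
\label{eq:cont}
(H'-2JM-\mathcal E_N)I\Phi\\=U\,I\big[(\sigma K_N+K^{(4)})\Phi\big]+O(U\epsilon+U/\sigma).
\end{multline}
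Here $K_N$ is a real polynomial of degree two in $(x,y,p)$, even in $p$, whose coefficients converge to those of
\begin{equation}
K^{(2)}=\alpha\xi^2+\beta\zeta^2+\tfrac12Wp^2,
\end{equation}
and
\begin{equation}
\label{eq:K4}
K^{(4)}=W\,\Op\Big[\frac{(\xi^2-\zeta^2)^2}8-\frac{(\xi^2+\zeta^2)p^2}4-\frac{p^4}{24}\Big].
\end{equation}
\end{lemma}

\textit{Proof.} The matrix element $\langle u|A_+|u-1\rangle=[\sigma^2-(u-\frac12)^2]^{1/2}$ is a function of the midpoint of the step. Hence $\frac12(A_+B_-+\hc)$ acts on sampled functions exactly as
\begin{equation}
\sigma^2\,\Op\big[(1-h^2\xi^2)^{1/2}(1-h^2\zeta^2)^{1/2}\cos hp\big].
\end{equation}
The product of square roots equals
\begin{equation}
1-\frac{h^2}2(\xi^2+\zeta^2)-\frac{h^4}8(\xi^2-\zeta^2)^2+O\big(h^6(\xi^2+\zeta^2)^3\big).
\end{equation}
Expand the shifted functions by Taylor's theorem as well. The region where $|\xi|$ or $|\zeta|$ exceeds $1/(2h)$ contributes $O(h^k)$ for every $k$, because $\Phi$ decays rapidly and the matrix elements are polynomially bounded. Elsewhere the remainders are bounded by powers of $h$ times rapidly decaying functions. Inserting the expansion in Eq.~(\ref{eq:Z1}) shows that $Z_1$ acts as a constant plus $\sigma K^{(2)}+K^{(4)}$, with error $O(\sigma^2h^6)=O(1/\sigma)$.

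Now let $r\ge2$. By (R), only monomials in the four modes of $A$ and $B$ contribute to $Z_r$ on $\Sec$. They conserve $M$ and both orbital populations, so each shifts $(u,v)$ by some $(l,-l)$. A $d$-body monomial plus its adjoint, with $d\le r+1$, acts as a real multiple of $\sigma^d\,\Op[f\cos(lhp)]$. The function $f$ is a product of $2d$ factors of the form $(1\pm h\xi+ch^2)^{1/2}$ or $(1\pm h\zeta+ch^2)^{1/2}$, with constants $c$.

Expand through order $h^2$. The result is a constant, plus $h$ times a linear function of $(\xi,\zeta)$, plus $h^2$ times a real polynomial of degree at most two that is even in $p$. In $U^rZ_r$, the nonconstant terms have coefficients at most $CU^r\sigma^{r+1}h=U\sigma\,O(\epsilon)$. We absorb them in $K_N$, and the constants in $\mathcal E_N$. The remainder is $O(U^r\sigma^{r+1}h^3)=O(U\epsilon)$. $\square$

\subsection*{Approximate eigenstates}

Complete the square in $y$ and absorb a further constant in $\mathcal E_N$. For large $N$ this gives
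\begin{equation}
K_N=\tfrac12W_Np^2+\Gamma_N[y-y_N(x)]^2+\kappa_Nx^2+\nu_Nx .
\end{equation}
Here $W_N\to W>0$, $\Gamma_N\to\alpha+\beta>0$, $\kappa_N\to\kappa\neq0$, and $\nu_N\to0$. The affine function $y_N(x)$ tends to $(\beta-\alpha)x/[2(\alpha+\beta)]$.

At fixed $x$ this is an oscillator of frequency $\omega_N=(2W_N\Gamma_N)^{1/2}$, which has a positive limit. Let $f_{k,N}(x,y)$ be its Hermite eigenfunctions, normalized in $y$. Let $K_{lk}(x)$ be the matrix elements of $K^{(4)}$ between them. They are polynomials in $x$ and vanish for $|l-k|>4$. Put
\begin{equation}
e_{k,N}=K_{kk},\qquad g_{k,N}=\sum_{l\ne k}\frac{K_{lk}\,f_{l,N}}{\omega_N(k-l)} .
\end{equation}
All these functions converge as $N\to\infty$, and we denote the limits of $f_{k,N}$ and $e_{k,N}$ by $f_k$ and $e_k$.

Fix $k$ and $c\in C_c^\infty(\mathbb R)$. The functions $\Phi=c(x)(f_{k,N}+g_{k,N}/\sigma)$ form a bounded set in Schwartz space. With $\lambda_k=\omega_N(k+\frac12)+\kappa_Nx^2+\nu_Nx$, direct substitution gives
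\begin{multline}
(\sigma K_N+K^{(4)}-\sigma\lambda_k-e_{k,N})\Phi\\=\sigma^{-1}c\,(K^{(4)}-e_{k,N})g_{k,N}.
\end{multline}
By Lemma~\ref{lem:cont}, $\|[H'-\mathcal E_k(M)]I\Phi\|=o(U)$, where
\begin{multline}
\mathcal E_k(M)=\mathcal E_N+(2J+U\sqrt\sigma\,\nu_N)M+U\kappa_NM^2\\+U\sigma\omega_N(k+\tfrac12)+Ue_{k,N}(hM).
\end{multline}
The operator $\mathcal E_k(M)$ commutes with $H'$, and $I\Phi=I(cf_k)+o(1)$. Therefore, for $t=O(1/U)$,
\begin{equation}
\label{eq:quasi}
e^{-iH't}I(cf_k)=e^{-i\mathcal E_k(M)t}I(cf_k)+o(1).
\end{equation}

\subsection*{The revival}

Fix a real number $\tau$. Let $T_N$ be the time closest to $\pi(1-\tau/\sigma)/(2U|\kappa_N|)$ for which
\begin{equation}
(2J+U\sqrt\sigma\,\nu_N)T_N\in2\pi\mathbb Z .
\end{equation}
The two times differ by $O(1)$, so Eq.~(\ref{eq:T}) holds. The phase linear in $M$ drops out. With $t_*=\pi/(2|\kappa|)$ and for bounded $x$,
\begin{equation}
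U\kappa_NT_NM^2=\mathrm{sgn}(\kappa)\frac\pi2M^2-t_*\tau\kappa x^2+O(U\sigma).
\end{equation}

By Eq.~(\ref{eq:YS}), $e^{-i\,\mathrm{sgn}(\kappa)\pi M^2/2}$ equals the unitary $(1\pm i\Pi)/\sqrt2$ up to a phase, with sign $(-1)^n\mathrm{sgn}(\kappa)$. Define the unit vector $\phi_N\in\Sec$ by
\begin{equation}
\label{eq:phi}
e^{-iH'T_N}\psi_0=\frac{1\pm i\Pi}{\sqrt2}\,\phi_N .
\end{equation}

Let $\delta>0$. The $f_k(x,\cdot)$ are complete for each $x$. Hence $\Phi_0$ is within $\delta$ in $L^2$ of a finite sum $\sum_kc_k(x)f_k$ with $c_k\in C_c^\infty$. Apply Eq.~(\ref{eq:quasi}) to each term. Up to a global phase, $\phi_N$ is within $\delta+o(1)$ of $I\Phi_N$, where
\begin{equation}
\label{eq:PhiN}
\Phi_N=\sum_ke^{-ik\theta_N}e^{-it_*[e_k(x)-\tau\kappa x^2]}\,c_k(x)f_k
\end{equation}
and $\theta_N=U\sigma\omega_NT_N$. The $\Phi_N$ depend on $N$ only through the phases $e^{-ik\theta_N}$, so they form a bounded set in Schwartz space.

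The midpoint expansion of $A_1$ and $B_1$, done as in Lemma~\ref{lem:cont}, gives
\begin{equation}
QI\Phi=I\big[\tfrac12(\xi^2+\zeta^2-\partial_\xi^2-\partial_\zeta^2-2)\Phi\big]+O(1/\sigma).
\end{equation}
Thus $\|QI\Phi_N\|\le C_\delta$, and
\begin{equation}
\limsup_N\|\mathbf 1_{Q>q}\phi_N\|\le\delta+C_\delta/q .
\end{equation}
Neither $T_N$ nor $\phi_N$ depends on $\delta$, so Eq.~(\ref{eq:tight}) follows.

We now return from $H'$ to $H$, using $\|e^{\pm G}\phi-\phi\|\le\|G\phi\|$. Lemma~\ref{lem:dress} gives $e^G\psi_0=\psi_0+O(\epsilon)$. Splitting $\phi_N$ at $Q=q$ and using Eq.~(\ref{eq:tight}), the same lemma shows that $e^{-G}$ changes $\phi_N$ and $\Pi\phi_N$ by $o(1)$. Together with Eqs.~(\ref{eq:SW}) and~(\ref{eq:phi}), this proves Eq.~(\ref{eq:cat}).

\subsection*{Fidelity}

Since $(1\pm i\Pi)/\sqrt2$ is unitary, $\sqrt{F_N}=|\langle\psi_0|\phi_N\rangle|+o(1)$. Let $U_A=U_B$. Then $\kappa=\alpha/2$ and $t_*W=4\pi/\gamma^2$. The $f_k$ are independent of $x$, with $f_0\propto e^{-\gamma y^2/2}$.

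In $\Phi_0$, the variable $x$ is a standard Gaussian independent of $y$. The weights $w_k$ of the $f_k$ in the normalized function proportional to $e^{-y^2}$ vanish for odd $k$, sum to one, and have $w_0=w$.

The $x$-dependent part of $K^{(4)}$ is $Wx^2(y^2/2-p^2/8)$. In the state $f_k$ we have $\langle y^2\rangle=(k+\frac12)/\gamma$ and $\langle p^2\rangle=(k+\frac12)\gamma$. Therefore
\begin{equation}
e_k(x)=e_k(0)+W\frac{4-\gamma^2}{8\gamma}\Big(k+\frac12\Big)x^2 .
\end{equation}
Choose $\tau\kappa=W(4-\gamma^2)/(16\gamma)$. The $x$-dependent phase in Eq.~(\ref{eq:PhiN}) becomes $e^{-ik\vartheta x^2}$, with $\vartheta=\pi(4-\gamma^2)/(2\gamma^3)$. Its Gaussian average has modulus $(1+4k^2\vartheta^2)^{-1/4}$. Letting $\delta\to0$ and using the triangle inequality, we obtain
\begin{equation}
\liminf_N\sqrt{F_N}\ge w_0-\sum_{k\ge2}w_k(1+4k^2\vartheta^2)^{-1/4}.
\end{equation}
Bounding each factor by its value at $k=2$ gives Eq.~(\ref{eq:F}). For $\gamma=1$, the right-hand side of Eq.~(\ref{eq:F}) is $w-(1-w)(1+36\pi^2)^{-1/4}>0.929$. $\square$

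\section{Proof of Theorem~\ref{th:tilt}}
\label{app:tilt}

Here $H_0$ includes the tilt. For $X=A,B$, let $\mathbf S_X$ be the spin with $S_X^z=(n_{1X}-n_{2X})/2$ and $S_X^x=(b_{1X}^\dagger b_{2X}+\hc)/2$. Up to a constant, the single-particle Hamiltonian of this orbital is $\Omega_X\,\mathbf n_X\cdot\mathbf S_X$, where
\begin{equation}
\mathbf n_X=\big(-\sqrt{1-c_X^2},\,0,\,c_X\big),\qquad c_X=\eta/\Omega_X .
\end{equation}
Let $u=\mathbf n_A\cdot\mathbf S_A$ and $v=\mathbf n_B\cdot\mathbf S_B$. We will choose $\Omega_B\ge2\Omega_A$.

\textit{Averaging.} Expand $V$ in normal-ordered monomials in the eigenmodes of $H_0$. Let $V'$ collect those that conserve all orbital populations and either commute with $H_0$ or contain an orbital other than $A$ and $B$. The latter vanish on $\Sec$.

Every remaining monomial $O$ has $|\omega_O|\ge\Omega_A$. If it changes the orbital populations, this follows from the hypothesis, since a two-body term changes the tunneling and tilt energy by at most $2\max_\mu\Omega_\mu$. Otherwise $|\omega_O|$ is one of $\Omega_A$, $2\Omega_A$, $\Omega_B$, $2\Omega_B$, and $\Omega_B\pm\Omega_A$.

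Set $G=\sum O/\omega_O$, summed over these monomials. Then $[G,H_0]=V'-V$ and $\|G\|\le CUN^2/\Omega_A$. Taylor's formula gives
\begin{align}
\|e^GHe^{-G}-H_0-V'\|&\le\|[G,V]\|+\tfrac12\|[G,V-V']\|\nonumber\\
&\le CU^2N^3/\Omega_A .
\end{align}
Since $UT\ge14U\Lambda$ is bounded below,
\begin{equation}
\label{eq:av}
\|e^{-iHT}-e^{-i(H_0+V')T}\|\le CU^2N^3T/\Omega_A .
\end{equation}

On $\Sec$, Eq.~(\ref{eq:VAB}) is $2U_A(S_A^z)^2+2U_B(S_B^z)^2+2WS_A^zS_B^z$ plus a constant. Averaging over the two precessions gives, up to a constant,
\begin{multline}
H_0+V'=\Omega_Au+\Omega_Bv+U_A(3c_A^2-1)u^2\\+U_B(3c_B^2-1)v^2+2Wc_Ac_B\,uv .
\end{multline}

\textit{Quadratic phases.} Put $z_X=Tc_X^2$. We impose
\begin{gather}
\label{eq:c1}
U_X(3z_X-T)\equiv\pi/2\pmod{2\pi},\quad X=A,B,\\
\label{eq:c2}
2W\sqrt{z_Az_B}\equiv\pi\pmod{4\pi}.
\end{gather}
At $T=T_0$, Eq.~(\ref{eq:c1}) has solutions $z_A\in[12\Lambda,13\Lambda]$ and $z_B\in[\Lambda,2\Lambda]$. The shift $(T,z_A,z_B)\to(T+3z,z_A+z,z_B+z)$ preserves it and increases $\sqrt{z_Az_B}$ by at least $z$. Hence Eq.~(\ref{eq:c2}) also holds for some $z\in[0,\Lambda]$. This fixes $T$, $c_A$, and $c_B$, with
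\begin{equation}
c_A^2\le\frac{14\Lambda}{T_0},\qquad c_B^2\le\frac{3\Lambda}{T_0},\qquad 2\le\frac{c_A}{c_B}\le\sqrt{14}.
\end{equation}
The numbers $u$ and $v$ are both integers or both half-odd integers. In either case $e^{2\pi iu^2}$, $e^{2\pi iv^2}$, and $e^{4\pi iuv}$ are constants. The quadratic terms therefore generate $e^{-i\pi(u+v)^2/2}$, up to a global phase.

\textit{Linear phases.} Let $k_0$ be the least positive integer for which $\Omega_A=2\pi k_0/T$ makes the bound~(\ref{eq:av}) at most $\delta/2$. Let $D=\lceil2\pi\sqrt n/\delta\rceil$. By Dirichlet's approximation theorem, there is an integer $1\le k\le D$ such that $kk_0c_A/c_B$ is within $1/D$ of an integer. Choose
\begin{gather}
\Omega_A=2\pi kk_0/T,\qquad\Omega_B=\Omega_Ac_A/c_B,\\
\eta=c_A\Omega_A,\qquad J_X=\tfrac12\Omega_X\sqrt{1-c_X^2}.
\end{gather}
These parameters obey the stated size bound, and $\Omega_B\ge2\Omega_A$. Up to a phase, the linear terms generate $e^{-i\theta v}$ with $|\theta|\le2\pi/D$. The standard deviation of $v$ in $\psi_0$ is at most $\sqrt n/2$. This rotation therefore changes $\psi_0$ by at most $\delta/2$, again up to a phase.

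\textit{Final state.} Apply Eq.~(\ref{eq:YS}) with $M=u+v$. Up to a sign, $(-1)^{u+v}$ acts on each atom of orbital $X$ by the matrix
\begin{equation}
\begin{pmatrix}-c_X&\sqrt{1-c_X^2}\\ \sqrt{1-c_X^2}&c_X\end{pmatrix}
\end{equation}
in the well basis. Let $\psi_1$ be the image of $\psi_0$ under these matrices. Each atom has changed wells with probability $1-c_X^2$, which proves the first assertion. Moreover,
\begin{align}
\|\psi_1-\Pi\psi_0\|^2&=2-2\big[(1-c_A^2)(1-c_B^2)\big]^{n/2}\nonumber\\
&\le N(c_A^2+c_B^2)\le17N\Lambda/T_0 ,
\end{align}
which proves the second. $\square$

\section{Weakly anharmonic wells}
\label{app:anh}

Take the transverse potential $\rho^2/2+\lambda\rho^4$ with small $\lambda>0$, and put $z=\rho^2$. Write the lowest radial function of angular momentum $m\ge0$ as $z^{m/2}e^{-z/2}[1+\lambda\varphi(z)]$. At first order in $\lambda$,
\begin{equation}
2[z\varphi''+(m+1-z)\varphi']=z^2-(m+1)(m+2),
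\end{equation}
so $\varphi=-z^2/4-(m+2)z/2+\mathrm{const}$. To this order, the densities normalized with respect to $dz$ are
\begin{align}
d_0&=e^{-z}\big[1-\lambda(z^2/2+2z-3)\big],\\
d_1&=ze^{-z}\big[1-\lambda(z^2/2+3z-9)\big].
\end{align}
They give $\int d_0^2\,dz=\frac12(1+\frac72\lambda)$ and $\int d_0d_1\,dz=\frac14(1+\frac{11}2\lambda)$, while $\int d_1^2\,dz=\frac14+O(\lambda)$. The axial factor is common to both orbitals. Hence $\alpha/U_A=2\lambda+O(\lambda^2)$ and $\beta/U_A=\frac12+O(\lambda)$.

\begin{thebibliography}{99}
\bibitem{factor} The vortex--antivortex density coupling is printed as $2U_{11}$ in Ref.~\cite{GMC}. Expanding $\frac g2\int\Psi^\dagger\Psi^\dagger\Psi\Psi$ gives four equal terms, and hence the value $4U_{11}$ used here.
\end{thebibliography}

\end{document}
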